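\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GP}{GP}

\title{Colouring linear hypergraphs with large edges\\ and the Payne--Wood colouring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$. Suppose that a linear hypergraph has edges of size at most $s$, and that each vertex lies in at most $D$ of the $(k+1)$-subsets of edges. We prove that the vertices can be coloured with $s/k+O((D/\log D)^{1/k})$ colours so that no colour appears more than $k$ times in an edge. The coefficient $1/k$ and the order of the second term are optimal. We also prove versions for degenerate hypergraphs. These results strengthen the independent-set theorem of Pham, Quang-Ham and Xue.

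As an application, any $n$ points in the plane with at most $s$ collinear can be partitioned into $s/2+O(\sqrt n)$ sets in general position. This proves the colouring conjecture of Payne and Wood. For $k\ge3$ we also show that the least number of points forcing $m$ collinear points or $m$ points with no $k+1$ collinear is $(1+o(1))m^2/k$.
\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ is a fixed integer, unspecified constants depend only on $k$, and logarithms are natural. A finite hypergraph $\cH=(V,\mathcal E)$ is \emph{linear} if distinct edges share at most one vertex. A \emph{forbidden set} is a $(k+1)$-subset of an edge. A set of vertices is \emph{$k$-independent} if it contains no forbidden set. Edges with at most $k$ vertices play no role, and we always discard them. For $U\subseteq V$, the edges of $\cH[U]$ are the sets $B\cap U$, $B\in\mathcal E$, of size greater than $k$.

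The \emph{degree} of a vertex is the number of forbidden sets containing it. We call $\cH$ \emph{$D$-degenerate} if $V$ can be ordered so that each vertex is the last vertex of at most $D$ forbidden sets.

Let $\chi_k(\cH)$ be the least number of colours in a colouring of $V$ with $k$-independent colour classes, and let $\ch_k(\cH)\ge\chi_k(\cH)$ be the corresponding list chromatic number. The fractional version $\chi_k^*(\cH)$ is the least $q$ such that some random $k$-independent set contains every vertex with probability at least $1/q$.

We regard a finite set $P\subset\mathbb R^2$ as the linear hypergraph whose edges are the intersections of $P$ with lines. Its $2$-independent sets are its subsets in general position.

\subsection{Previous results}

Pham, Quang-Ham and Xue~\cite[Theorem~1]{PQX} proved that a linear hypergraph on $n$ vertices, with edges of size $O(\sqrt n)$ and with $O(n^2\log n)$ forbidden triples, has a $2$-independent set of size $\Omega(\sqrt n)$. Their main lemma amounts to the fractional bound $\chi_2^*(\cH)=O(s+\sqrt{D/\log D})$, where $s$ is the maximum edge size and $D$ is the maximum degree.

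For ordinary colourings, Frieze and Mubayi~\cite{FM} proved $\chi_k(\cH)=O((D/\log D)^{1/k})$ when $s=k+1$. A theorem of Cooper and Mubayi~\cite{CM} gives $\chi_k(\cH)=O((D/\log f)^{1/k})$ when $f=D^{1/k}/s$ is large. This saves the full logarithm only when $s$ is polynomially smaller than $D^{1/k}$.

Payne and Wood~\cite[Section~4]{PW} made two conjectures about a set $P$ of $n$ points with at most $\sqrt n$ collinear. The first, proved in~\cite{PQX}, is that $P$ has $\Omega(\sqrt n)$ points in general position. The second and stronger conjecture is that $\chi_2(P)=O(\sqrt n)$. They proved $\chi_2(P)=O(\sqrt n\log^{3/2}n)$. Repeated use of the main lemma of~\cite{PQX} gives $O(\sqrt n\log n)$.

Let $\GP_k(\ell,m)$ be the least $n$ such that any $n$ points in the plane contain $\ell$ collinear points or $m$ points with no $k+1$ collinear. Gowers asked for $\GP_2(m,m)$. The order of magnitude $\GP_k(m,m)=\Theta(m^2)$ was found in~\cite{PW} for $k\ge3$ and in~\cite{PQX} for $k=2$. For the particular point set $\{1,\dots,t\}^2$, with $k\ge3$ and $t$ large, Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite{GGGKKP} showed that the largest $k$-independent set has exactly $kt$ points.

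\subsection{New results}

\begin{theorem}\label{thm:main}
For every $k\ge2$ there are $C,c>0$ such that the following holds. Let $\cH=(V,\mathcal E)$ be a linear hypergraph with edges of size at most $s$, let $D\ge2$, and put
\[
 F=\frac sk+C\Big(\frac{D}{\log D}\Big)^{1/k}.
\]
\begin{enumerate}
\item[(a)] If $\cH$ has maximum degree at most $D$, then $\chi_k(\cH)\le F$.
\item[(b)] If $\cH$ is $D$-degenerate, then $\chi_k^*(\cH)\le F$.
\item[(c)] If $\cH$ is $D$-degenerate and $|V|\le\exp(D^c)$, then $\ch_k(\cH)\le F$.
\end{enumerate}
\end{theorem}

To recover~\cite[Theorem~1]{PQX}, delete the vertices of more than twice the average degree, apply (a) with $k=2$, and take a largest colour class. Theorem~\ref{thm:main} goes further in four ways: it colours all vertices, it holds for all $k\ge2$, it allows degeneracy in place of maximum degree, and it has the exact coefficient of $s$.

Both terms of $F$ are needed. An edge of size $s$ requires $s/k$ colours. Kostochka and R\"odl~\cite{KR} constructed, for every $t\ge2$, linear $(k+1)$-uniform hypergraphs of maximum degree at most $\lceil(k+1)t^k\log t\rceil$ that are not $t$-colourable. Taking a disjoint union shows that (a) is sharp up to a constant factor for all $s>k$ and $D\ge\binom{s-1}k$. It is asymptotically exact if in addition $D=o(s^k\log s)$.

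\begin{theorem}\label{thm:plane}
Let $3\le s\le n$ be integers, and let $P$ be a set of at most $n$ points in $\mathbb R^2$ with at most $s$ collinear. Then
\begin{enumerate}
\item[(a)] $\chi_2(P)\le s/2+O(\sqrt n)$;
\item[(b)] $\ch_2(P)\le s/2+O\big(\sqrt n+s/\sqrt{\log n}\big)$;
\item[(c)] for $k\ge3$, \ $\displaystyle \ch_k(P)\le \frac sk+O\bigg(s\Big(\frac{1+n/s^2}{\log n}\Big)^{1/k}\bigg)$.
\end{enumerate}
\end{theorem}

Part (a) proves the colouring conjecture of Payne and Wood, and (b) proves its list version. Since $\chi_2(P)\ge s/2$ when some line has $s$ points, (a) determines $\chi_2(P)$ for every $n$-point set up to an additive $O(\sqrt n)$.

\begin{corollary}\label{cor:ramsey}
Let $m\to\infty$. Assume that $m=o(\ell)$ if $k=2$, and that $m=o(\ell\log\ell)$ if $k\ge3$. Then $\GP_k(\ell,m)=(1+o(1))\ell m/k$. In particular, $\GP_k(m,m)=(1+o(1))m^2/k$ for every $k\ge3$.
\end{corollary}

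We do not determine the leading constant of $\GP_2(m,m)$.

\subsection{Methods and credit}

Section~\ref{sec:process} uses an ordered weight process, analysed by a change of measure. Both ideas are due to Martinsson~\cite{M}; see also Martinsson and Steiner~\cite{MS}, and the hypergraph work of Dhawan~\cite{Dh} and of Yu and Zhang~\cite{YZ}. Brada\v c, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} discarded large weights and sampled the process repeatedly to colour small degenerate triangle-free graphs. We use both devices. The sparsification and triangle count in Section~\ref{sec:sparse} extend those of~\cite{PQX}. Section~\ref{sec:colour} is a R\"odl nibble.

There are two main additional ingredients. First, we cut each edge into a short head of capacity $k$ and $k$ blocks of capacity one. The blocks, which are related to the $k$-fold blow-up in~\cite{GGGKKP}, give the coefficient $1/k$. The head makes the cost of an edge at a vertex proportional to the number of its forbidden sets ending there. Second, our random independent set is a local function of independent variables and rarely contains any given pair. This allows us to pass from fractional to ordinary colourings with only a small loss.

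We use the following standard tools. If $X$ is binomial with $\E X\le\mu$, then for $t>0$ Chernoff's bounds give
\[
 \PP(X\ge\mu+t)\le e^{-t^2/(2(\mu+t))},\qquad
 \PP(X\le \E X-t)\le e^{-t^2/(2\E X)}.
\]
The Lov\'asz Local Lemma states that finitely many events can all be avoided if each has probability at most $\pi$, each is mutually independent of all but at most $d$ others, and $e\pi(d+1)\le1$.

\section{The selection process}\label{sec:process}

Let $\cH$ be a linear hypergraph with an ordered vertex set. For a set $B$ of vertices, write $B_{<u}$ for its elements preceding $u$. The number of forbidden sets with last vertex $u$ is
\[
 d^-(u)=\sum_{B\ni u}\binom{|B_{<u}|}{k}.
\]
An edge $B$ is \emph{active at $u$} if $u\in B$ and $|B_{<u}|\ge k$. At most $d^-(u)$ edges are active at $u$.

A \emph{triangle at $v$} consists of
\begin{itemize}
\item an edge $B$ active at $v$, and distinct vertices $u_1,u_2\in B_{<v}\cup\{v\}$;
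\item edges $B_1,B_2\ne B$, active at $u_1,u_2$ respectively;
\item a vertex $x\in B_1\cap B_2$ preceding both $u_1$ and $u_2$.
\end{itemize}
By linearity, $B\cap B_i=\{u_i\}$, $B_1\cap B_2=\{x\}$ and $x\notin B$.

\begin{lemma}\label{lem:process}
There is a constant $C_1$ such that the following holds for all sufficiently small $a>0$ and all $\eps\in[a^{1/8},1/10]$. Every ordered linear hypergraph has a random $k$-independent set $J$ such that
\[
 \PP(v\in J)\ge a\left(1-C_1\frac{\eps^{1-k}a^kd^-(v)}{\log(1/a)}\right)
\]
whenever there is no triangle at $v$ and $|B_{<v}|\le(1-4\eps)k/a$ for every edge $B$ active at $v$.
\end{lemma}

\begin{proof}
Put $\tau=\sqrt a$, $h=\lceil\eps/a\rceil$ and $r=\lceil(1-4\eps)/a\rceil$. For small $a$ we have $h\ge k$ and $a(h+r)\le1-2\eps$.

\medskip\noindent\textbf{Step 1: the process.}
Cut each edge $B$ into consecutive parts. The \emph{head} $B^0$ consists of its first $h$ vertices. Next come the \emph{blocks} $B^1,\dots,B^k$, of $r$ vertices each. The remaining vertices form the \emph{tail}. If $B$ runs out of vertices, the current part is short and the later parts are empty. For $u\in B$ outside the tail, define
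\[
 (A_{B,u},j_{B,u})=
 \begin{cases}
 (B_{<u},\,k),&u\in B^0,\\
 (B^0\cup B^i_{<u},\,1),&u\in B^i,\ 1\le i\le k.
 \end{cases}
\]

We process the vertices in order. At its turn, $x$ is selected with a conditional probability $z_x\le\tau$, defined below. The set of selected vertices is $J$.

Call $x$ \emph{critical for $(B,u)$} if $x\in A_{B,u}$ and exactly $j_{B,u}-1$ vertices of $A_{B,u}$ preceding $x$ were selected. The pair $(B,u)$ carries a \emph{multiplier} $\rho_{B,u}$, initially $1$. At the turn of a vertex $x$ critical for $(B,u)$, it is multiplied by
\[
 \frac{\one\{x\notin J\}}{1-z_x}.
\]
At other turns it does not change. If $u$ is in the tail of $B$, we set $\rho_{B,u}=0$ throughout. Each $\rho_{B,u}$ reaches its final value before the turn of $u$. Unless a time is specified, we mean this final value. Define
\[
 W_u=a\prod_{B\ni u}\rho_{B,u},\qquad z_u=W_u\one\{W_u\le\tau\}.
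\]
If $B\ni u$ is not active at $u$, then $u\in B^0$ and no vertex can be critical for $(B,u)$, so $\rho_{B,u}=1$ throughout.

A selected vertex $u$ has all its multipliers positive. So it lies in no tail, and $|J\cap A_{B,u}|<j_{B,u}$ for every $B\ni u$. Hence $J$ contains at most $k$ vertices of each head and at most one vertex of each block. If $J$ meets the head of $B$, then it avoids the blocks of $B$. Thus $J$ is $k$-independent.

\medskip\noindent\textbf{Step 2: change of measure.}
Fix $v$ as in the statement. It lies in no tail, because $(1-4\eps)k/a\le kr$. Call a vertex \emph{forced} if it is critical for $(B,v)$ for some $B\ni v$. By linearity, this $B$ is unique.

Let $\tP$ be the law of the modified process in which forced vertices are never selected and every other vertex $x$ is selected with conditional probability $z_x$. All multipliers and weights are the same functions of the history as before. Comparing the products of transition probabilities gives $\tP(\omega)=\PP(\omega)W_v(\omega)/a$ for every history $\omega$. Therefore
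\begin{equation}\label{eq:tilt}
 \PP(v\in J)=\E\big[W_v\one\{W_v\le\tau\}\big]=a\,\tP(W_v\le\tau).
\end{equation}
From now on we work under $\tP$. Every multiplier of $v$ is then at least $1$ at all times.

In Steps 3 and 4, fix an edge $B$ active at $v$. Write $A=A_{B,v}$, $j=j_{B,v}$ and $\mu_B=a|A|\le1-2\eps$. For $x\in A$, put
\[
 y_x=a\prod_{B'\ni x,\ B'\ne B}\rho_{B',x},\qquad \hat y_x=\min\{y_x,\tau\},
\]
and let
\[
 Y_B=\sum_{x\text{ critical for }(B,v)}\hat y_x.
\]

\medskip\noindent\textbf{Step 3: a deterministic inequality.}
We claim that
\begin{equation}\label{eq:recip}
 1/\rho_{B,v}\ge1-Y_B.
\end{equation}
Let $x$ be critical for $(B,v)$, and let $\rho\ge1$ be the value of $\rho_{B,v}$ just before the turn of $x$. If $x$ and $v$ lie in the same part of $B$, then $(A_{B,x},j_{B,x})=(A_{<x},j)$, so $\rho_{B,x}=\rho$. Otherwise $x$ is in the head and $v$ is in a block. Then no vertex of $B_{<x}$ was selected, and $k\ge2$ gives $\rho_{B,x}=1$.

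In both cases $z_x\le\min\{\rho y_x,\tau\}\le\rho\hat y_x$. So the turn of $x$ changes $1/\rho$ to $(1-z_x)/\rho\ge1/\rho-\hat y_x$. Summing over the critical vertices proves~\eqref{eq:recip}.

\medskip\noindent\textbf{Step 4: estimates for $Y_B$.}
We use a simple fact. If nonnegative supermartingales can change only on pairwise disjoint deterministic sets of turns, then their product is a supermartingale. Indeed, at each turn all factors but one are unchanged.

For $x\in B_{<v}\cup\{v\}$, let $N_x$ be the union of the sets $B'_{<x}$ over the edges $B'\ne B$ active at $x$. By linearity, this union is disjoint and misses $B$. The sets $N_x$ are pairwise disjoint, since there is no triangle at $v$. All forced vertices lie in $B\cup N_v$.

Hence, for $x\in A$, no vertex of $N_x$ is forced. At each turn in $N_x$, at most one multiplier in $y_x$ changes, by a factor of conditional mean $1$. So the running value of $y_x$ is a $\tP$-martingale. It starts at $a$ or $0$ and changes only at turns in $N_x$. It follows that
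\begin{equation}\label{eq:products}
 \tE\prod_{x\in T}y_x\le a^{|T|}\qquad(T\subseteq A).
\end{equation}

We first deduce a tail bound. Let $\beta=\eps/(2\tau)$. Expanding the product and using~\eqref{eq:products} gives
\[
 \tE\prod_{x\in A}(1+\beta\hat y_x)\le(1+\beta a)^{|A|}\le e^{\beta\mu_B}.
\]
Since $\beta\hat y_x\le\eps/2$, we have $\log(1+\beta\hat y_x)\ge(1-\eps/2)\beta\hat y_x$. Also $\mu_B+\eps\le1$. Thus, if $Y_B>\mu_B+\eps$, the product is at least $e^{\beta(\mu_B+\eps/2)}$. Markov's inequality gives, for small $a$,
\begin{equation}\label{eq:tail}
 \tP(Y_B>\mu_B+\eps)\le e^{-\eps^2/(4\tau)}\le \exp(-a^{-1/4}/4)\le\frac{a^k}{\log(1/a)}.
\end{equation}

Next we show that
\begin{equation}\label{eq:mean}
 \tE Y_B\le a^j\binom{|A|}{j}\le\mu_B^{\,j}.
\end{equation}
For $j=1$ this follows from~\eqref{eq:products}. Let $j=k$, so that $A=B_{<v}\subseteq B^0$. Fix $x_1<\dots<x_k$ in $A$, and let $\mathcal A$ be the event that $J\cap A_{<x_k}=\{x_1,\dots,x_{k-1}\}$. On $\mathcal A$, for $i<k$, at most $k-2$ vertices of $B_{<x_i}$ are selected. Hence $\rho_{B,x_i}=1$ and $z_{x_i}\le y_{x_i}$.

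For $i<k$, let $M_i$ be the running value of $y_{x_i}$ before the turn of $x_i$, and let it be $\one\{x_i\in J,\ z_{x_i}\le y_{x_i}\}$ afterwards. This is a $\tP$-supermartingale that changes only at turns in $N_{x_i}\cup\{x_i\}$. So $M_1\cdots M_{k-1}y_{x_k}$ is a supermartingale. Its initial value is at most $a^k$, and its final value is at least $\one_{\mathcal A}\,y_{x_k}$. Thus $\tE[\one_{\mathcal A}\,y_{x_k}]\le a^k$. Summing over $x_1<\dots<x_k$ proves~\eqref{eq:mean}.

\medskip\noindent\textbf{Step 5: conclusion.}
For an edge $B$ active at $v$, put $Z_B=Y_B/(1-\mu_B-\eps)$ and $b=|B_{<v}|$. Note that $\mu_B\le ab$. We apply~\eqref{eq:mean} in three cases.
\begin{itemize}
\item If $v$ is in the head, then $\mu_B\le\eps$, so $\tE Z_B\le2(ab)^k$.
\item If $v$ is in a block and $\mu_B\le1/2$, then $ab\ge ah\ge\eps$, so $\tE Z_B\le3ab\le3\eps^{1-k}(ab)^k$.
\item If $v$ is in a block and $\mu_B>1/2$, then $\tE Z_B\le1/\eps\le\eps^{1-k}(2ab)^k$.
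\end{itemize}
Since $b^k\le k^k\binom bk$, in every case $\tE Z_B\le(2k)^k\eps^{1-k}a^k\binom bk$. Summing over the edges active at $v$ gives
\[
 \tE\sum_B Z_B\le(2k)^k\eps^{1-k}a^kd^-(v).
\]
If $Y_B\le\mu_B+\eps$, then~\eqref{eq:recip} gives $\log\rho_{B,v}\le Y_B/(1-Y_B)\le Z_B$. So $W_v>\tau$ implies that either $Y_B>\mu_B+\eps$ for some active $B$, or $\sum_BZ_B>\frac12\log(1/a)$. By~\eqref{eq:tail} and Markov's inequality,
\[
 \tP(W_v>\tau)\le\big(1+2(2k)^k\big)\frac{\eps^{1-k}a^kd^-(v)}{\log(1/a)}.
\]
The lemma now follows from~\eqref{eq:tilt}.
\end{proof}

\section{Sparsification}\label{sec:sparse}

Random sampling destroys almost all triangles, even when only the numbers $d^-(u)$ are bounded.

\begin{lemma}\label{lem:triangles}
Let $\cH$ be an ordered linear hypergraph with $d^-(u)\le\Delta$ for all $u$, where $\Delta\ge1$. Let $S$ contain each vertex independently with probability $p$. Conditional on $v\in S$, the probability that $\cH[S]$ has a triangle at $v$ is $O\big(p^{3k-1}\Delta^{(3k+1)/(k+1)}\big)$.
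\end{lemma}

\begin{proof}
Suppose that $\cH[S]$ has a triangle at $v$, and let $B,B_1,B_2$ be the corresponding edges of $\cH$. Since $k\ge2$, the set $S$ contains a forbidden set $e\subseteq B$ with last vertex $v$ and with $u_1,u_2\in e$. For $i=1,2$, it also contains a forbidden set $e_i\subseteq B_i$ with last vertex $u_i$ and with $x\in e_i$. The union $e\cup e_1\cup e_2$ has exactly $3k$ vertices, one of which is $v$. So it suffices to show that $\cH$ has $O(\Delta^{(3k+1)/(k+1)})$ such configurations.

There are at most $k(k+1)\Delta$ choices of $(e,u_1,u_2)$. Fix one, and put $t=\Delta^{1/(k+1)}$ and $b_i=|(B_i)_{<u_i}|$.

To count the pairs $(e_1,e_2)$ with $b_1\le t$, choose $e_2$ and then $x\in e_2\setminus\{u_2\}$. The vertices $x,u_1$ determine $B_1$, and there are at most $t^{k-1}$ choices for the rest of $e_1$. This gives at most $k\Delta t^{k-1}$ pairs. The case $b_2\le t$ is symmetric.

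To count the pairs with $b_1,b_2>t$, choose the distinct edges $B_1,B_2$. They determine $x$. The number of choices of $e_i$ is then at most $\binom{b_i-1}{k-1}\le\frac kt\binom{b_i}k$. Summing over $B_1,B_2$ gives at most $(k\Delta/t)^2$ pairs.

Each of these bounds is $O(\Delta^{2k/(k+1)})$, as required.
\end{proof}

Let $\eps_0\le1/10$ be a small positive constant, to be fixed in Section~\ref{sec:colour}. Call $(q,\eps,\lambda)$ \emph{admissible} if $q$ is sufficiently large in terms of $k$ and
\[
 0<\eps\le\eps_0,\qquad 3^{-k}\le\lambda\le\eps^k\log q.
\]
These conditions imply $\eps\ge\frac13(\log q)^{-1/k}\ge1/\log q$.

Let $\cH$ be a linear hypergraph with edges of size at most $kq$. We call it \emph{$(q,\lambda)$-degenerate} if it is $\lambda q^k$-degenerate. We call it \emph{$(q,\lambda)$-bounded} if it satisfies the stronger condition that its maximum degree is at most $\lambda q^k$. Distances below are measured in the graph $G$ that joins two vertices when they lie in a common edge of $\cH$.

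\begin{proposition}\label{prop:fractional}
Put $C_2=6+100kC_1$. Let $(q,\eps,\lambda)$ be admissible, and let $\cH$ be $(q,\lambda)$-degenerate. There is a random $k$-independent set $J$ such that
\[
 \PP(v\in J)\ge\frac{1-C_2\eps}{q}\quad(v\in V),\qquad
 \PP(u,v\in J)\le q^{-3/2}\quad(u\ne v).
\]
If $\cH$ is $(q,\lambda)$-bounded, then $J$ can be generated from independent random variables attached to the vertices, so that the event $v\in J$ depends only on the variables within distance $R+1$ of $v$, where $R=\lceil q^{1/20}\rceil$.
\end{proposition}

\begin{proof}
Put
\[
 \Delta=\lambda q^k\le q^k\log q,\qquad \delta=\frac1{100k},\qquad a=q^{-\delta},\qquad p=\frac{1-5\eps}{aq}\le q^{\delta-1}.
\]
For large $q$, the parameters $a,\eps$ satisfy the assumptions of Lemma~\ref{lem:process}. Let $S$ contain each vertex independently with probability $p$.

In the degenerate case, fix an order with $d^-(u)\le\Delta$ for all $u$, and let $S'=S$.

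In the bounded case, give the vertices independent uniform labels from $\{1,\dots,R\}$, independently of $S$. Order the vertices by label, breaking ties by a fixed order. Every resulting order has $d^-(u)\le\Delta$ for all $u$. Obtain $S'$ from $S$ by deleting each $v$ for which some forbidden set inside $S$ contains both $v$ and another vertex with the same label.

In either case, obtain $J$ by running the process of Lemma~\ref{lem:process} on $\cH[S']$. Then $J$ is $k$-independent in $\cH$. As $J\subseteq S$, we have $\PP(u,v\in J)\le p^2\le q^{-3/2}$.

Condition on $v\in S$, and consider three events.
\begin{itemize}
\item The event $v\notin S'$ has probability at most $kp^k\Delta/R\le q^{-1/30}$.
\item By Lemma~\ref{lem:triangles}, $\cH[S]$ has a triangle at $v$ with probability
\[
 O\big(q^{3k\delta-(k-1)/(k+1)}\log^3q\big)\le q^{-1/4}.
\]
\item For an edge $B$ active at $v$, the binomial variable $|B_{<v}\cap S|$ has mean at most $(1-5\eps)k/a$. By Chernoff's bound, it exceeds $(1-4\eps)k/a$ for some such $B$ with probability at most $\Delta e^{-\eps^2k/(2a)}$.
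\end{itemize}
The last two bounds hold for each fixed outcome of the labels. The three bounds sum to at most $1/\log q\le\eps$. If none of the events occurs, then Lemma~\ref{lem:process} applies to $v$ in $\cH[S']$.

The conditional expected number of forbidden sets inside $S$ with last vertex $v$ is at most $p^k\Delta$. Also $(ap)^k\Delta\le\lambda\le\eps^k\log q$. Therefore
\[
 \PP(v\in J)\ge pa\left(1-\eps-C_1\frac{\eps^{1-k}(ap)^k\Delta}{\delta\log q}\right)
 \ge\frac{1-5\eps}{q}\Big(1-\eps-\frac{C_1\eps}{\delta}\Big)\ge\frac{1-C_2\eps}{q}.
\]

It remains to check locality in the bounded case. Attach to $v$ its membership of $S$, its label, and an independent uniform variable $\xi_v\in[0,1]$. Select $v\in S'$ if $\xi_v<z_v$. Membership of $S'$ is determined within distance $1$. So the edges of $\cH[S']$ through $v$, with their orders, are determined within distance $2$ of $v$.

The weight $z_v$ is a function of these ordered edges and of the values $z_x$ and $\one\{x\in J\}$ for the earlier vertices $x$ in them. Each such $x$ has a strictly smaller label than $v$, by the definition of $S'$. By induction on $i$, if $v$ has label $i$, then $z_v$ and $\one\{v\in J\}$ are determined within distance $i+1$ of $v$.
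\end{proof}

\section{From random independent sets to colourings}\label{sec:colour}

Fix $\eps_0=1/(2(C_2+1))$ and $C_3=2(C_2+3)$. All colourings below have $k$-independent colour classes.

\begin{lemma}\label{lem:step}
Let $(q,\eps,\lambda)$ be admissible, and put $q'=(1-\eps)q$. Suppose that each vertex $v$ of $\cH$ has a finite list $L(v)$ of at least $(1+C_3\eps)\eps q$ colours.
\begin{enumerate}
\item[(i)] If $\cH$ is $(q,\lambda)$-bounded, there is a partial colouring from the lists whose uncoloured set $U$ induces a $(q',\lambda)$-bounded hypergraph.
\item[(ii)] If $\cH$ is $(q,\lambda)$-degenerate and $|V|\le\exp(q^{1/6})$, there is a partial colouring from the lists whose uncoloured set $U$ induces a $(q',\lambda)$-degenerate hypergraph.
\end{enumerate}
\end{lemma}

\begin{proof}
For each colour $\gamma$, take an independent copy $J_\gamma$ of the set in Proposition~\ref{prop:fractional}. Give $v$ any colour $\gamma\in L(v)$ with $v\in J_\gamma$, if there is one.

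Let $T\subseteq V$ with $|T|\le q^{1/3}$, and put $T_\gamma=\{v\in T:\gamma\in L(v)\}$. Since $q^{-1/6}\le\eps$, the first two terms of inclusion--exclusion give
\[
 \PP(J_\gamma\cap T_\gamma\ne\varnothing)\ge|T_\gamma|\frac{1-C_2\eps}{q}-|T_\gamma|^2q^{-3/2}
 \ge|T_\gamma|\frac{1-(C_2+1)\eps}{q}.
\]
We have $\sum_\gamma|T_\gamma|\ge(1+C_3\eps)\eps q|T|$ and $(1+C_3\eps)(1-(C_2+1)\eps)\ge1+2\eps$. Using independence of the colours and $e^{-\eps-\eps^2}\le1-\eps$, we obtain
\begin{equation}\label{eq:spread}
 \PP(T\subseteq U)\le e^{-(\eps+2\eps^2)|T|}\le\theta^{|T|},\qquad\text{where }\theta=(1-\eps)e^{-\eps^2}.
\end{equation}

We track the following families $\mathcal F$. Each consists of at most $M$ sets of size $j$.
\begin{itemize}
\item For each edge $B$, take its singletons, with $j=1$ and $M=kq$.
\item For each vertex $v$, take the sets $e\setminus\{v\}$, with $j=k$ and $M=\lambda q^k$. In case (i), $e$ ranges over the forbidden sets containing $v$. In case (ii), it ranges over those with last vertex $v$ in a fixed order witnessing degeneracy.
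\end{itemize}
By linearity, two vertices lie in at most $(kq)^{k-1}$ common forbidden sets. Since $\lambda\ge3^{-k}$, each vertex lies in at most $(3k)^kM/q$ members of any one family.

Fix a family, let $X$ count its members contained in $U$, and put $t=\lceil q^{1/4}\rceil$. As $tk\le q^{1/3}$, \eqref{eq:spread} gives
\[
 \E X^t\le\sum_{f_1,\dots,f_t\in\mathcal F}\theta^{|f_1\cup\dots\cup f_t|}.
\]
Given $f_1,\dots,f_{i-1}$, at most $tk(3k)^kM/q\le Mq^{-1/2}$ choices of $f_i$ meet their union. Each of these contributes a factor at most $1$. Every other choice contributes a factor $\theta^j$. Hence $\E X^t\le M^t(\theta^j+q^{-1/2})^t$. By Markov's inequality and $\eps\ge1/\log q$,
\[
 \PP\big(X>(1-\eps)^jM\big)\le\big(e^{-\eps^2}+2^kq^{-1/2}\big)^t\le e^{-\eps^2t/2}\le\exp(-q^{1/5}).
\]
Call the events $X>(1-\eps)^jM$ \emph{bad}. If no bad event occurs, then $U$ has the required property.

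In case (ii), linearity shows that there are at most $\binom{|V|}2+|V|\le\exp(2q^{1/6})$ bad events. A union bound completes the proof.

In case (i), put $\Delta=\lambda q^k$. Assign the bad event of a vertex to that vertex, and the bad event of an edge to any one of its vertices. Each vertex receives at most $\Delta+1$ events. An event assigned to $v$ depends only on the variables, of all colours, within distance $R+2$ of $v$. The graph $G$ has maximum degree at most $k\Delta$. So each bad event is mutually independent of all but at most
\[
 (\Delta+1)(k\Delta+1)^{2R+4}\le\exp(q^{1/10})
\]
others. The Local Lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $D$-degenerate hypergraph can be coloured greedily from lists of size greater than $D$, since each forbidden set with last vertex $v$ excludes at most one colour at $v$. By enlarging $C$, we may therefore assume that $D$ is large.

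We may also assume that $\cH$ has an edge and that $s$ is its maximum edge size. Then $\binom{s-1}k\le D$, so $s\le2kD^{1/k}$. Put
\[
 g=\Big(\frac D{\log D}\Big)^{1/k},\quad Q=\frac sk+\frac{3g}{\eps_0},\quad \lambda=\frac D{Q^k},\quad
 q_*=D^{1/(2k^2)},\quad \eps=\Big(\frac{\lambda}{\log q_*}\Big)^{1/k}.
\]
For large $D$ we have $q_*\le g\le Q\le3D^{1/k}$, so $3^{-k}\le\lambda\le\log D$. Moreover,
\begin{equation}\label{eq:epsQ}
 \eps Q=(2k^2)^{1/k}g\le3g,
\end{equation}
so $\eps\le\eps_0$. Thus $(q,\eps,\lambda)$ is admissible for every $q\ge q_*$. The hypergraph $\cH$ is $(Q,\lambda)$-degenerate, and in part (a) it is $(Q,\lambda)$-bounded.

Part (b) follows from Proposition~\ref{prop:fractional} and~\eqref{eq:epsQ}:
\[
 \chi_k^*(\cH)\le \frac{Q}{1-C_2\eps}\le Q+2C_2\eps Q=\frac sk+O(g).
\]

For the other parts, put $q_i=(1-\eps)^iQ$, and let $I$ be the least index with $q_I<q_*$. Then $I\le1+\eps^{-1}\log Q=O(\log^2D)$. Define
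\[
 m_i=\lceil(1+C_3\eps)\eps q_i\rceil\quad(0\le i<I),\qquad m_I=\lceil g\rceil,\qquad m=\sum_{i=0}^Im_i.
\]
Since $\sum_i\eps q_i\le Q$, \eqref{eq:epsQ} gives
\[
 m\le(1+C_3\eps)Q+g+I+1=\frac sk+O(g).
\]

Suppose that the colours are divided into disjoint palettes numbered $0,\dots,I$, and that every list contains at least $m_i$ colours from palette $i$. For $i=0,\dots,I-1$, apply Lemma~\ref{lem:step} to the uncoloured vertices, with parameter $q_i$ and palette $i$. For part (a) we use case (i). For part (c) we take $c=1/(12k^2)$ and use case (ii), which applies because $|V|\le\exp(q_*^{1/6})$. The vertices left at the end induce a hypergraph of degeneracy at most
\[
 \lambda q_*^k\le D^{1/(2k)}\log D<g.
\]
They can be coloured greedily from palette $I$.

For (a), simply divide $m$ colours into palettes of sizes $m_0,\dots,m_I$.

For (c), let all lists have size $\lceil(1+\eps)m\rceil$, which is at most $s/k+O(g)$ by~\eqref{eq:epsQ}. Assign each colour independently to a palette, choosing palette $i$ with probability $m_i/m$. Each $m_i$ is at least $\eps q_*$. By Chernoff's bound, a given list has fewer than $m_i$ colours from palette $i$ with probability at most $\exp(-\eps^2m_i/4)\le\exp(-\eps^3q_*/4)$. As $\eps\ge1/\log q_*$, a union bound over the at most $(I+1)\exp(q_*^{1/6})$ such events shows that suitable palettes exist.
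\end{proof}

\section{Point sets in the plane}

The Szemer\'edi--Trotter theorem~\cite{ST} states that, for $j\ge2$, a set of $N$ points in $\mathbb R^2$ has $O(N^2/j^3+N/j)$ lines containing at least $j$ of its points. We sum this bound as in~\cite{PW}, using $\binom{i}{k+1}=\sum_{j=k+1}^{i}\binom{j-1}{k}$. The number of collinear $(k+1)$-subsets on lines that contain at most $b$ of the $N$ points is then at most
\begin{equation}\label{eq:ST}
 \sum_{j=k+1}^{b}j^k\,O\Big(\frac{N^2}{j^3}+\frac Nj\Big)=
 \begin{cases}
 O(N^2\log b+Nb^2),&k=2,\\
 O(N^2b^{k-2}+Nb^k),&k\ge3.
 \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(b) and (c)]
For a large constant $C'$, let
\[
 D=C'(n\log n+s^2)\quad(k=2),\qquad D=C'(ns^{k-2}+s^k)\quad(k\ge3).
\]
By~\eqref{eq:ST} with $b=s$, every nonempty subset of $P$ induces a hypergraph of average degree at most $D$. Repeatedly removing a vertex of minimum degree shows that $P$ is $D$-degenerate. Since $D\ge C'n$, we have $\log D\ge\log n$, and $n\le\exp(D^c)$ if $C'$ is large enough. Now apply Theorem~\ref{thm:main}(c).
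\end{proof}

Part (b) implies part (a) when $s=O(\sqrt{n\log n})$. The next lemma reduces the general case to this one, without wasting any colours.

\begin{lemma}\label{lem:peel}
There is an absolute constant $K$ with the following property. Let $n\ge3$ and $s\ge K\sqrt{n\log n}$ be integers, and let $P$ be a set of at most $n$ points with at most $s$ collinear. Then there is $X\subseteq P$ in general position such that $P\setminus X$ has at most $s-2$ collinear points.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_m$ be the lines with at least $s-1$ points of $P$. We may assume $m\ge1$. It suffices to find $X\subseteq P$ in general position with two points on each $\ell_i$.

Any $j\le s$ of these lines cover at least $j(s-1)-\binom j2\ge j(s-1)/2$ points. For $j=s$ this exceeds $n$. So $m<s$, and hence $m\le3n/s\le\sqrt n$. Let $P_i$ be the set of points of $P\cap\ell_i$ that lie on no other $\ell_j$. Then $s/2\le|P_i|\le s$.

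A collinear triple in $\bigcup_iP_i$ either lies in one $P_i$ or meets three different sets $P_i$. Call triples of the second kind \emph{crossing}. The line of a crossing triple contains at most $m\le\sqrt n$ points of $\bigcup_iP_i$. By~\eqref{eq:ST}, the union of any $j$ of the sets $P_i$ contains $O(jsn\log n)$ crossing triples. So one of these $j$ sets meets $O(sn\log n)$ of them. Placing such a set last and repeating, we may number the sets so that each $P_i$ meets at most
\[
 M=O(sn\log n)=O(s^3/K^2)
\]
crossing triples inside $P_1\cup\dots\cup P_i$.

Start with $X=\varnothing$, and consider $i=1,\dots,m$ in turn. A point of $P_i$ is \emph{blocked} if it is collinear with two points already in $X$. If at least $s/4$ points of $P_i$ are blocked, stop. Otherwise add to $X$ a uniformly random pair of unblocked points of $P_i$. If the procedure never stops early, then $X$ is as required. Each pair is chosen from at least $s/4$ points, so the final set $X$ satisfies
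\begin{equation}\label{eq:Xspread}
 \PP(T\subseteq X)\le(8/s)^{|T|}\qquad(T\subseteq P).
\end{equation}

Let $G_i$ be the graph on $P_1\cup\dots\cup P_{i-1}$ whose edges are the pairs collinear with a point of $P_i$. It has at most $M$ edges. Each pair is collinear with at most one point of $P_i$. So, if the procedure stops at step $i$, then $G_i[X]$ has at least $s/4$ edges and at most $2m$ vertices. Each of its edges meets at most $4m$ of its edges, counting itself.

Put $t=\lceil s/(32m)\rceil$, so that $4m(t-1)\le s/8$. If the procedure stops at step $i$, then $G_i[X]$ contains at least $(s/8)^t$ sequences of $t$ pairwise disjoint edges. By~\eqref{eq:Xspread}, the expected number of such sequences is at most $M^t(8/s)^{2t}$. For large $K$, the probability of stopping at step $i$ is therefore at most
\[
 (512M/s^3)^t\le e^{-t}\le e^{-s^2/(96n)}\le1/n.
\]
Since $m<n$, with positive probability the procedure never stops early.
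\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(a)]
Keep $n$ fixed, and apply Lemma~\ref{lem:peel} with $s,s-2,s-4,\dots$ until reaching a value $s'<K\sqrt{n\log n}$. Give each removed set its own colour. This uses at most $(s-s')/2$ colours. By part (b), the remaining points can be coloured with $s'/2+O(\sqrt n)$ further colours.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
The assumptions imply $\ell\to\infty$. Fix $\eta>0$, and let $P$ have $n=\lceil(1+\eta)\ell m/k\rceil$ points, with at most $s=\ell-1$ collinear. If $k=2$, then $\sqrt n=o(\ell)$. If $k\ge3$, then $1+n/s^2=o(\log n)$. In both cases Theorem~\ref{thm:plane} gives $\chi_k(P)\le(1+o(1))\ell/k$. So, for large $m$, some colour class has at least $m$ points.

For the lower bound, place $\ell-1$ points on each of $\lfloor(m-1)/k\rfloor$ parallel lines. Choose the points one at a time so that no other line contains three of them. There are no $\ell$ collinear points, and every $k$-independent subset has at most $m-1$ points. Hence $\GP_k(\ell,m)>(\ell-1)\lfloor(m-1)/k\rfloor$.
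\end{proof}

\end{document}
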